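\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newenvironment{rmk}{\begin{trivlist}\item[]{\bf Remark:} }{\end{trivlist}}
\newenvironment{prf}{\begin{trivlist}\item[]{\bf Proof:} }{\hfill $\Box$ \end{trivlist}}
\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\def\grad{\mathop{\rm grad}\nolimits}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\CP}{{\mathbf P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\db}{\bar\partial}

\begin{document}
\title{On hyperholomorphic line bundles and forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\centerline{{\it Subject classification}: Primary 53C26, 53C28}
\tableofcontents

\section{Introduction}
The subject of this paper is the existence of hyperholomorphic objects on a hyperk\"ahler manifold $M$ with a circle action which fixes the K\"ahler form $\omega_1$ of $I$ and rotates the other two. A $2p$-form is {\it hyperholomorphic} if it has type $(p,p)$ for the whole sphere of complex structures, and a connection is hyperholomorphic if its curvature is. Haydys \cite{Hay} found that $\omega_1+dd_1^c\mu$ is such a form, where $\mu$ is the moment map. Assuming that $H^1(M,\C)=0$ and that $\omega_1/2\pi$ is integral, Hitchin \cite{Hit} constructed the corresponding holomorphic line bundle on the twistor space $Z$, together with a meromorphic connection.

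That theorem concerns a single line bundle. We shall see that when the moment map exhausts $M$, existence depends only on the fact that $\omega_1$ is closed, invariant and of type $(1,1)$, and that the degree plays no part. Our main result, Theorem \ref{main}, says that {\it for every closed invariant real form $\alpha$ of type $(p,p)$ for $I$ there is a real form $\eta$ of type $(p-1,p-1)$ such that $\alpha+dd_1^c\eta$ is hyperholomorphic.} The metric need not be complete and $H^1(M,\C)$ need not vanish.

In particular every equivariant holomorphic line bundle on $(M,I)$ has a unitary hyperholomorphic connection, and so extends to $Z$. There is also a counterpart of the Lefschetz theorem on $(1,1)$-classes: a smooth line bundle has a hyperholomorphic connection if and only if its Chern class has type $(1,1)$ on one compact K\"ahler manifold, the set where $\mu$ attains its maximum (Theorem \ref{line}). For $p=1$ we determine all the invariant solutions $\eta$. Any two differ by the average over the circle of a unique $J$-holomorphic function.

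The construction of Haydys and Hitchin has been extended by Korman \cite{Kor} and Iona\c s \cite{Ion}, who weaken the assumption of symmetry. The cohomology classes they reach are still those of the K\"ahler forms. Other classes have been accessible in special situations. A hyperk\"ahler quotient has tautological hyperholomorphic bundles (see \cite{Hit2}), and under a growth condition $L^2$ harmonic forms, which then lie in the middle degree, are hyperholomorphic \cite{HitL2}. The closest general result is that of Feix \cite{Feix2}, who extends a real analytic connection of any rank with curvature of type $(1,1)$ from the zero section of a cotangent bundle. Her extension is defined on a neighbourhood which depends on the connection. Ours is global, and the fixed point set is arbitrary.

For the proof we cover $Z$ by two open sets, in the manner of Deligne and Simpson \cite{Simp} and of \cite{Feix1}. Their intersection is Stein, and each has the same invariant Dolbeault cohomology as the fibre over its pole. The second fact rests on the decomposition of Bia\l ynicki-Birula and Carrell--Sommese \cite{BB}, \cite{CS} and on a weight argument due to Teleman \cite{Tel}. Our sets are neither compact nor assumed to be algebraic, so we prove what we need. A Penrose transform, which for $p=1$ is the familiar one behind Salamon's complex \cite{Sal}, then takes us back to $M$.

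Among the examples are complete flat manifolds which show that the theorem on equivariant line bundles becomes false if we drop equivariance, drop the condition on $\mu$, or pass to rank two. Finally we return to the original line bundle on an arbitrary hyperk\"ahler manifold and prove Hitchin's theorem in the form of an equivalence: the bundle with its meromorphic connection exists precisely when $\omega_1/2\pi$ is integral and there is a rotating Killing field with a moment map.

\section{Hyperholomorphic forms}
\subsection{The differential geometric setting}\label{setting}
Let $M$ be a connected hyperk\"ahler manifold of dimension $4k$, with K\"ahler forms $\omega_1=g(I\cdot,\cdot)$, $\omega_2=g(J\cdot,\cdot)$, $\omega_3=g(K\cdot,\cdot)$. We write $d_1^c,d_2^c,d_3^c$ for the operator $i(\db-\partial)$ of $I,J,K$, so that $d_1^cf=-df\circ I$ on functions. For a real function $\mu$ define $X$ by $i_X\omega_1=d\mu$, that is, $IX=\grad\mu$. Then $d_2^c\mu=-i_X\omega_3$ and $d_3^c\mu=i_X\omega_2$. Hence, as in \cite{HKLR}, the equations
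\begin{equation}
\cL_X\omega_1=0,\qquad \cL_X\omega_2=-\omega_3,\qquad \cL_X\omega_3=\omega_2
\label{rot}
\end{equation}
are equivalent to
\begin{equation}
\omega_2=-dd_2^c\mu,\qquad \omega_3=-dd_3^c\mu.
\label{pot}
\end{equation}
When they hold, $X$ is a Killing field and we call $\mu$ a {\it rotating moment map}. We do not require the flow $\tau_t$ of $X$ to have period $2\pi$, or to be periodic at all. In particular a circle acting on $\omega_2+i\omega_3$ with any non-zero weight is allowed.

We say that $\mu$ is {\it exhausting} if, after adding a constant to $\mu$, the function $\rho=-\mu$ is a proper map onto an interval $[0,c)$, where $0<c\le\infty$. This is assumed throughout Section 2. It holds whenever $\rho:M\to\R$ is proper and bounded below.

The flow $\tau_t$ is then complete, and it fixes the set $N=\rho^{-1}(0)$, a compact complex submanifold of $(M,I)$. The isometries fixing a point form a compact group, so the closure of $\{\tau_t\}$ is a torus $T$. ``Invariant'' will mean $T$-invariant, which for a form is the same as being annihilated by $\cL_X$.

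We use three facts from \cite{Hor}: a complex manifold with a strictly plurisubharmonic exhaustion function is Stein; holomorphic functions on a sublevel set of such a function are locally uniform limits of global ones; and coherent sheaves on a Stein manifold have no higher cohomology (Theorem B).

\subsection{The twistor space}
The twistor space \cite{HKLR} is $Z=M\times\CP^1$, where the fibre $Z_\zeta$ over $\zeta=(x_2+ix_3)/(1+x_1)$ has the complex structure $I_\zeta=x_1I+x_2J+x_3K$. Thus $\zeta=0,1,\infty$ correspond to $I,J,-I$. (The coordinate of \cite{Hit} is $i\zeta$.) The $(0,1)$-vectors on $Z$ are spanned by
\begin{equation}
\partial/\partial\bar\zeta\quad\mbox{and}\quad e+\zeta Ke,\qquad\mbox{where } Ie=-ie,
\label{vectors}
\end{equation}
and the vectors $e+\zeta Ke$ form the kernel of the holomorphic symplectic form
$$\omega(\zeta)=(\omega_2+i\omega_3)-2\zeta\omega_1-\zeta^2(\omega_2-i\omega_3)$$
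of $Z_\zeta$. We put $D=Z_0\cup Z_\infty$, and use the same symbol for a form on $M$ and its pull-back to $Z$.

The torus acts holomorphically on $Z$, with $\tau_t(m,\zeta)=(\tau_tm,e^{it}\zeta)$. Let $Y$ be the real vector field generating $\tau_t$, and $V$ the result of applying the complex structure of $Z$ to $Y$. The flow $\varphi_t$ of $V$ is holomorphic and commutes with $T$, though it may be incomplete. The component of $V$ along $M$ is $I_\zeta X$, so
\begin{equation}
V\zeta=-\zeta,\qquad V\rho=-g(IX,I_\zeta X)=-\frac{1-|\zeta|^2}{1+|\zeta|^2}\,g(X,X).
\label{flow}
\end{equation}
A trajectory which reaches $|\zeta|\le1$ therefore stays in a compact set from then on, and exists for all positive time. The same holds in negative time for $|\zeta|\ge1$.

Let $U_+$ be the union of the trajectories which meet $|\zeta|<1$, and $U_-$ the union of those which meet $1<|\zeta|\le\infty$. These are invariant open sets, each containing the part of $Z$ over a closed hemisphere, and $U_+\cap D=Z_0$, $U_-\cap D=Z_\infty$. The antiholomorphic involution $\sigma(m,\zeta)=(m,-1/\bar\zeta)$ commutes with $T$, reverses $V$ and interchanges $U_+$ and $U_-$.

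\begin{prp}\label{stein}
The manifold $U_+\cap U_-$ is Stein. Restriction to $Z_1$ identifies its invariant holomorphic functions with the $\tau_{2\pi}$-invariant holomorphic functions on $(M,J)$.
\end{prp}
\begin{prf}
The intersection consists of the trajectories which cross $|\zeta|=1$, and these are complete. The map $(s+it,m)\mapsto\varphi_{-s}\tau_t(m,1)$ from $\C\times(M,J)$ to $U_+\cap U_-$ is holomorphic, and covers $\zeta=e^{s+it}$. It identifies $U_+\cap U_-$ with the quotient of $\C\times(M,J)$ by $(z,m)\mapsto(z+2\pi i,\tau_{-2\pi}m)$. An invariant holomorphic function is one which is independent of $z$, and this gives the second statement.

By (\ref{pot}), $\rho$ is strictly plurisubharmonic for $J$. If $\chi$ is a convex function on $[0,c)$ with $\chi'>0$ which tends to infinity at $c$, then $s^2+\chi(\rho(m))$ descends to a strictly plurisubharmonic exhaustion of the quotient.
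\end{prf}

\subsection{Invariant cohomology}
Let $W$ be $Z$ or $Z_0$, and $W'\subset W$ a closed invariant complex submanifold. For an invariant open set $U\subset W$ let $C^{r,q}(U)$ be the space of smooth invariant $(r,q)$-forms on $U$ which pull back to zero on $U\cap W'$. We denote the $\db$-cohomology of these spaces by $H_T^{r,q}(U,W')$, or by $\cH^q(U)$ when $r$ and $W'$ are fixed. Invariant partitions of unity provide Mayer--Vietoris sequences for these groups, and allow them to be computed from an invariant acyclic cover.

We call $U$ {\it stable} if $\varphi_t$ is defined on $U$ and maps it into itself for all $t\ge0$.

\begin{lemma}\label{formal}
For invariant open sets the following hold.
\begin{enumerate}
\item If $U$ is Stein then $\cH^q(U)=0$ for $q>0$.
\item If $U$ is the union of $U_0\subset U_1\subset\cdots$ and all the restrictions $\cH^*(U_{n+1})\to\cH^*(U_n)$ are surjective, then $\cH^*(U)=\varprojlim\cH^*(U_n)$.
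\item If $U\subset U'$ are stable and every trajectory in $U'$ enters $U$, then restriction $\cH^*(U')\to\cH^*(U)$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{prf}
1. Pull-back to $U\cap W'$ is surjective on smooth forms and, by Theorem B, on holomorphic ones. Neither $U$ nor $U\cap W'$ has higher Dolbeault cohomology, so the kernel of pull-back has none. Now average over $T$.

2. Consider the sequence of complexes
$$0\to C^{r,*}(U)\to\prod_nC^{r,*}(U_n)\to\prod_nC^{r,*}(U_n)\to0,$$
where the last map is $(a_n)\mapsto(a_n-a_{n+1})$. It is exact, for if $\{\chi_j\}$ is an invariant locally finite partition of unity subordinate to $\{U_j\}$, then $(b_n)$ is the image of
$$a_n=\sum_{j>n}\chi_j(b_n+\dots+b_{j-1})-\sum_{j<n}\chi_j(b_j+\dots+b_{n-1}).$$
By hypothesis the last map is also surjective on cohomology, and its kernel there is the inverse limit.

3. We have $V=iY-2iY^{0,1}$, and $Y^{0,1}$ is antiholomorphic. So on invariant forms
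$$\cL_V=-2i\cL_{Y^{0,1}}=-2i(\db\, i_{Y^{0,1}}+i_{Y^{0,1}}\db).$$
These vector fields are tangent to $W'$. Hence on any stable invariant open set the operator $-2i\int_0^1\varphi_t^*i_{Y^{0,1}}\,dt$ is a homotopy on $C^{r,*}$ between $\varphi_1^*$ and the identity.

Put $U_n=U'\cap\varphi_n^{-1}(U)$. These sets are stable and increase to $U'$. Composing $\varphi_1:U_{n+1}\to U_n$ with the inclusion $U_n\subset U_{n+1}$, in either order, gives a map which induces the identity on $\cH^*$. So each restriction is an isomorphism, and part 2 applies.
\end{prf}

\begin{prp}\label{vanish}
For all $r,q$ we have
$$H_T^{r,q}(U_+,Z_0)=0,\qquad H_T^{r,q}(U_-,Z_\infty)=0,\qquad H_T^{0,q}(Z_0,N)=0.$$
\end{prp}
\begin{prf}
The map $\beta\mapsto\overline{\sigma^*\beta}$ takes the first statement to the second. We prove the first and third together, writing $U$ for $U_+$ or $Z_0$.

\smallskip\noindent{\it The decomposition.} The zeros of $V$ in $U$ are the zeros of $X$ in $Z_0$. Their components are compact complex manifolds, with finitely many in each compact set, and $\rho$ is constant on each. List them as $N_0,N_1,\dots$ with $\rho(N_j)$ non-decreasing. By (\ref{flow}), $\lambda=\rho+|\zeta|^2$ is strictly decreasing along non-constant trajectories in $|\zeta|<1$.

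Near $x\in N_j$ averaging provides holomorphic coordinates $(y,v,w)$, centred at $x$, which are eigenfunctions of $T$. We arrange them so that
$$\tau_t(y,v,w)=(y,e^{ia_lt}v_l,e^{-ib_lt}w_l),\qquad \varphi_t(y,v,w)=(y,e^{-a_lt}v_l,e^{b_lt}w_l)$$
with all $a_l,b_l>0$. Let $\nu\ge 0$ be the number of coordinates $w_l$. When $U=U_+$ we take $\zeta$ to be one of the $v_l$.

Using maximum norms, let $P$ be a small polydisc $|y|,|v|<\epsilon$, $|w|<\delta$. On the compact set $y=v=0$, $|w|=\delta$ we have $\lambda<\lambda(x)$, since its points tend to $x$ in negative time. Choose $\epsilon$ so that this inequality persists for $|y|,|v|\le\epsilon$, $|w|=\delta$. Then a point of $P$ with $w=0$ flows to $(y,0,0)$, and a point with $w\ne0$ flows below the level $\lambda(x)$.

Each forward trajectory in $U$ has a limit point $x$. Monotonicity of $\lambda$ shows that $x$ is a zero of $V$, and that $\lambda\ge\lambda(x)$ on the part of the trajectory in $|\zeta|<1$. So the trajectory enters $P$ with $w=0$, and converges. Denote the limit map by $\varphi_\infty$, and put $W_{-1}=\emptyset$ and
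$$W_j=\varphi_\infty^{-1}(N_0\cup\dots\cup N_j),\qquad W(B)=W_{j-1}\cup\varphi_\infty^{-1}(B)\quad\mbox{for $B\subset N_j$ open}.$$
If $B\subset P\cap N_j$, let $P_B\subset P$ be given by $y\in B$, and $P_B^*\subset P_B$ by $w\ne0$. We have just seen that $P_B\cap W_{j-1}=P_B^*$, that $W_{j-1}\cup P_B$ is stable, and that $W(B)$ consists of the points whose trajectories enter $W_{j-1}\cup P_B$. By induction all the sets $W(B)$ and $W_j$ are open. They are invariant and stable, and $W_j\setminus W_{j-1}$ is a closed complex submanifold of $W_j$ of codimension $\nu$.

It follows that two points of $W_{j-1}$ which can be joined in $W_j$ can be joined in $W_{j-1}$. Since $U=\bigcup W_j$ is connected, so is each $W_j$. Therefore $\nu>0$ for $j>0$, and $N=N_0$.

\smallskip\noindent{\it The local calculation.} Let $B\subset P\cap N_j$ be Stein. For $\Sigma\subset\{1,\dots,\nu\}$ let $P_\Sigma\subset P_B$ be the invariant Stein open set on which $w_l\ne0$ for all $l\in\Sigma$. The sets $P_{\{l\}}$ form an acyclic cover of $P_B^*$. So the relative groups in the long exact sequence of the restriction $\cH^*(P_B)\to\cH^*(P_B^*)$ are computed by the augmented \v Cech complex
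$$\cH^0(P_\emptyset)\to\bigoplus_{|\Sigma|=1}\cH^0(P_\Sigma)\to\dots\to\cH^0(P_{\{1,\dots,\nu\}}).$$
Expand a holomorphic form in monomials in $v_l,dv_l,w_l^{\pm1},dw_l$, with coefficients which are forms in $y$. Invariance, and vanishing on $W'$, are conditions on the individual monomials. Hence $\cH^0(P_\Sigma)=\bigoplus_{\Sigma'\subset\Sigma}R_{\Sigma'}$, where $R_{\Sigma'}$ consists of the elements in which the exponent of $w_l$ is negative exactly for $l\in\Sigma'$. For a proper subset $\Sigma'$ the terms $R_{\Sigma'}$ form the augmented cochain complex of a simplex, which is acyclic. What remains is $R=R_{\{1,\dots,\nu\}}$, in degree $\nu$.

Now $v_l$ and $dv_l$ have weight $a_l>0$, while for $n\ge1$ the factors $w_l^{-n}$ and $w_l^{-n}dw_l$ have weights $nb_l$ and $(n-1)b_l$. So an element of $R$, having weight zero, must be of the form
\begin{equation}
\theta(y)\wedge\frac{dw_1}{w_1}\wedge\dots\wedge\frac{dw_\nu}{w_\nu},
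\label{residue}
\end{equation}
with $\theta$ a holomorphic form on $B$. For the pair $(U_+,Z_0)$ each monomial has to contain $\zeta$ or $d\zeta$, so $R=0$. For the pair $(Z_0,N)$ we have $r=0$. Then $R=0$ for $j>0$ because $\nu>0$, and for $j=0$ because the function has to vanish on $N$. In all cases $\cH^*(P_B)\cong\cH^*(P_B^*)$.

\smallskip\noindent{\it Gluing.} Lemma \ref{formal} and the Mayer--Vietoris sequence now give isomorphisms
$$\cH^*(W(B))\cong\cH^*(W_{j-1}\cup P_B)\cong\cH^*(W_{j-1})$$
by restriction, for each Stein open set $B\subset N_j$ contained in one of the polydiscs. This class of open sets is closed under finite intersections, and $B\mapsto W(B)$ respects unions and intersections. By Mayer--Vietoris, the five lemma and induction on the number of sets, $\cH^*(W(B))\cong\cH^*(W_{j-1})$ for any finite union $B$ of them. Since $N_j$ is compact, $\cH^*(W_j)\cong\cH^*(W_{j-1})$. Thus $\cH^*(W_j)=0$ for all $j$, and $\cH^*(U)=0$ by Lemma \ref{formal}.
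\end{prf}

The Mayer--Vietoris sequence of $Z=U_+\cup U_-$ identifies $H_T^{r,q}(Z,D)$ with the invariant Dolbeault cohomology of $U_+\cap U_-$ in bidegree $(r,q-1)$. Proposition \ref{stein} therefore gives
\begin{equation}
H_T^{r,q}(Z,D)=0\qquad\mbox{for all $r$ and all $q\ge2$}.
\label{Zvanish}
\end{equation}

\subsection{The link}
Let $\cF^p$ be the space of forms on $Z$ whose components all have type $(r,q)$ with $r\ge p$. It is preserved by $d$. If a $2p$-form on $M$ pulls back into $\cF^p$, then by restricting to $Z_\zeta$ and to the antipodal fibre we see that it has type $(p,p)$ for $I_\zeta$. It is therefore hyperholomorphic. The next lemma, which makes no use of the action, produces forms on $M$ from forms on $Z$.

\begin{lemma}\label{penrose}
Let $p\ge1$, let $\alpha$ be a $2p$-form on $M$ and let $\beta$ be a $(2p-1)$-form on $Z$ with $d\beta\equiv\alpha$ modulo $\cF^p$. Then $\beta\equiv a+d\gamma$ modulo $\cF^p$, for some complex forms $a$ on $M$ and $\gamma$ on $Z$.
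\end{lemma}
\begin{prf}
Grade forms on $M\times\CP^1$ by their degree $j$ on $M$ and their degree $l$ on $\CP^1$, and write $d=d_M+d_{\CP}$. The subspace $\cF^p$ is bigraded, so both operators act on the quotient $\bigoplus Q^{j,l}$ of all forms by $\cF^p$. Writing $\cA$ for smooth complex forms, we claim that
\begin{equation}
\cA^j(M)\to Q^{j,0}\stackrel{d_{\CP}}\longrightarrow Q^{j,1}\stackrel{d_{\CP}}\longrightarrow Q^{j,2}\to0
\label{exact}
\end{equation}
is exact for $j\ge2p-3$.

Let $E$ be the bundle of $(1,0)$-forms for $I$, and $h_0,h_1$ a basis of $\C^2$. Identify $E\otimes\C^2$ with $T^*M\otimes\C$ by sending $\theta\otimes h_0$ to $\theta$ and $\theta\otimes h_1$ to $-\theta\circ K$. By (\ref{vectors}) the $(1,0)$-forms for $I_\zeta$ are $E\otimes\ell$, where $\ell=h_0+\zeta h_1$. Under $SL(2,\C)$ we have a decomposition
$$\Lambda^jT^*M\otimes\C=\bigoplus_nE_{j,n}\otimes S^n,$$
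where the $E_{j,n}$ are vector bundles on $M$, $S^n$ is the space of homogeneous polynomials of degree $n$ in $h_0,h_1$, and $j-n$ is even.

Let $G^s=\ell^sS^{n-s}$, a holomorphic subbundle of the trivial bundle $S^n$ on $\CP^1$, with $G^s=S^n$ for $s\le0$ and $G^s=0$ for $s>n$. If $\ell'$ corresponds to the antipodal point, then for the diagonal subgroup in the basis $\ell,\ell'$ a form of type $(r,j-r)$ has weight $2r-j$, and $\ell^s\ell'^{\,n-s}$ has weight $2s-n$. The condition $r\ge p$ thus defines $E_{j,n}\otimes G^s$ with $s=p-(j-n)/2$. Since $d\zeta$ has type $(1,0)$, the corresponding summand of $Q^{j,*}$ consists of the smooth sections over $M$ of $E_{j,n}\otimes Q_s$, where
$$Q_s=\cA^{0,*}(\CP^1,S^n/G^s)\oplus\cA^{1,*}(\CP^1,S^n/G^{s-1}).$$
For $j\ge2p-3$ the integer $s$ is at most $(n+3)/2$, and hence at most $n+1$.

If $s\le0$ then $Q_s=0$. The complex $Q_1$ is the Dolbeault complex of $S^n/G^1=\cO(n)$, whose only cohomology is the space of constants $S^n$ in degree zero. For $1\le s\le n$ the kernel of $Q_{s+1}\to Q_s$ is
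$$\cA^{0,*}(\CP^1,G^s/G^{s+1})\oplus\cA^{1,*}(\CP^1,G^{s-1}/G^s).$$
Here the part of $d_{\CP}$ which maps the first summand to the second is given by the homomorphism of line bundles
$$\ell^sh_1^{n-s}\mapsto s\,d\zeta\otimes\ell^{s-1}h_1^{n-s+1}.$$
This is an isomorphism, also at $\zeta=\infty$ by homogeneity, so the kernel is acyclic. Hence for $1\le s\le n+1$ the cohomology of $Q_s$ consists of the constants. Primitives are obtained by inverting these bundle maps and applying the Green's operator of $\cO(n)$, so they depend linearly on the data and smoothly on the point of $M$. This proves (\ref{exact}).

Now write the class of $\beta$ as $\beta_0+\beta_1+\beta_2$, with $\beta_l\in Q^{2p-1-l,l}$. By (\ref{exact}), $\beta_2$ is $d_{\CP}$-exact, so after subtracting an exact form from $\beta$ we may assume that $\beta_2=0$. Since $\alpha$ has degree zero on $\CP^1$, the equation $d\beta\equiv\alpha$ then gives $d_{\CP}\beta_1=0$, and we remove $\beta_1$ in the same way. Finally $d_{\CP}\beta_0=0$, so $\beta_0$ comes from a form $a$ on $M$.
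\end{prf}

We can now prove the main result.

\begin{thm}\label{main}
Let $M$ be a hyperk\"ahler manifold with an exhausting rotating moment map, and let $\alpha$ be a closed invariant real form of type $(p,p)$ for $I$, with $p\ge 1$. Then there is an invariant real form $\eta$ of type $(p-1,p-1)$ for $I$ such that $\alpha+dd_1^c\eta$ is hyperholomorphic.

Consequently a class in $H^{2p}(M,\R)$ has a hyperholomorphic representative if and only if it has a representative of type $(p,p)$ for $I$.
\end{thm}
\begin{prf}
We first find an invariant form $\beta$ on $Z$, pulling back to zero on $D$, with $\alpha-d\beta\in\cF^p$. Suppose that we have such a form with $\alpha-d\beta\in\cF^r$ for some $r<p$, beginning with $r=0$ and $\beta=0$. The component of $\alpha-d\beta$ of type $(r,2p-r)$ is invariant and $\db$-closed. It pulls back to zero on $D$, because $\alpha$ has type $(p,p)$ for $\pm I$. As $2p-r\ge2$, (\ref{Zvanish}) expresses it as $\db\beta'$, where $\beta'$ is invariant, of type $(r,2p-r-1)$, and pulls back to zero on $D$. Then $\alpha-d(\beta+\beta')\in\cF^{r+1}$, and we continue until $r=p$.

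By Lemma \ref{penrose}, $\beta\equiv a+d\gamma$ modulo $\cF^p$. So $\alpha-da$ lies in $\cF^p$, and is a hyperholomorphic form on $M$.

Let $\gamma_0,\gamma_\infty$ be the restrictions of $\gamma$ to $Z_0,Z_\infty$, regarded as forms on $M$, and take types with respect to $I$. Since $\beta$ pulls back to zero on both fibres,
$$(a+d\gamma_0)^{p-1,p}=0,\qquad(a+d\gamma_\infty)^{p,p-1}=0.$$
The form $da=\alpha-(\alpha-da)$ has type $(p,p)$, and therefore
$$da=\partial a^{p-1,p}+\db a^{p,p-1}=-\partial\db\gamma_0^{p-1,p-1}-\db\partial\gamma_\infty^{p-1,p-1}.$$
Thus $\alpha-da=\alpha+dd_1^c\eta$ with $\eta=(\gamma_0-\gamma_\infty)^{p-1,p-1}/2i$. Complex conjugation and $T$ fix $\alpha$, commute with $dd_1^c$ and preserve the hyperholomorphic forms. So we may replace $\eta$ by the average of its real part.

For the last statement, averaging a closed form over the connected group $T$ changes neither its class nor its type for $I$.
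\end{prf}

\begin{rmk}
In particular the Chern classes of any holomorphic vector bundle on $(M,I)$ have hyperholomorphic representatives. Nothing similar holds on a compact hyperk\"ahler manifold, where a hyperholomorphic $2$-form is orthogonal to $\omega_1$ and cannot represent the K\"ahler class.
\end{rmk}

\subsection{Line bundles}
We write the curvature of a unitary connection on a line bundle $L$ as $-iF$. If $F$ is hyperholomorphic then it has type $(1,1)$ on $Z$, so $L$ pulls back to a holomorphic line bundle $L_Z$. This is trivial on every twistor line $\{m\}\times\CP^1$, and the metric gives a real structure $\overline{\sigma^*L_Z}\cong L_Z^*$.

\begin{thm}\label{line}
Let $M$ be a hyperk\"ahler manifold with an exhausting rotating moment map, and let $N$ be the compact K\"ahler manifold on which $\mu$ attains its maximum.
\begin{enumerate}
\item Let $L$ be a holomorphic line bundle on $(M,I)$ to which the action of $T$ lifts or, more generally, which has a Hermitian metric with invariant curvature. Then $L$ has a Hermitian metric whose Chern connection is hyperholomorphic. In particular $L$ extends from $Z_0$ to a holomorphic line bundle on $Z$, with real structure, which is trivial on every twistor line.
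\item A class in $H^2(M,\R)$ has a hyperholomorphic representative if and only if its restriction to $N$ has type $(1,1)$. A smooth line bundle on $M$ has a unitary hyperholomorphic connection if and only if its first Chern class satisfies this condition.
\end{enumerate}
\end{thm}
\begin{prf}
1. If the action lifts we obtain an invariant metric by averaging. Multiplying a metric by $e^{-2f}$ replaces $F$ by $F+dd_1^cf$, so this is Theorem \ref{main} with $p=1$.

2. The condition is necessary because $N$ is a complex submanifold of $(M,I)$. Suppose it holds, and let $\alpha$ be an invariant representative. Then $\alpha^{0,2}$ is $\db$-closed, and its restriction to $N$ is $\db$-exact. Extend a primitive from $N$ to an invariant $(0,1)$-form on $M$. Since $H_T^{0,2}(Z_0,N)=0$, we can correct it to an invariant $(0,1)$-form $b$ with $\db b=\alpha^{0,2}$. Now $\alpha-d(b+\bar b)$ has type $(1,1)$ and Theorem \ref{main} applies. Finally, every real representative of $2\pi c_1(L)$ is the form $F$ of a unitary connection on $L$.
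\end{prf}

Thus if $H^{2,0}(N)=0$, every line bundle on $M$ has a hyperholomorphic connection.

Two invariant solutions of Theorem \ref{main} for $p=1$ differ by a function $f$ with $dd_1^cf$ hyperholomorphic. It is known that Laurent coefficients of holomorphic functions on twistor space have this property (see \cite{Ion}). Here that construction gives each global invariant solution exactly once.

\begin{prp}\label{all}
The formula
$$f(m)=\frac1{2\pi}\int_0^{2\pi}u(\tau_tm)\,dt$$
defines a bijection from the $\tau_{2\pi}$-invariant holomorphic functions $u$ on $(M,J)$ to the invariant complex functions $f$ with $dd_1^cf$ hyperholomorphic. The function $f$ is real if and only if $u\circ\tau_\pi=\bar u$.
\end{prp}
\begin{prf}
By Proposition \ref{stein} we may regard $u$ as an invariant holomorphic function on $U_+\cap U_-$. Expand it on $|\zeta|=1$ as $\sum u_n\zeta^n$, with $u_n$ a function on $M$. Then the formula says that $f=u_0$. From (\ref{vectors}), $du_n(e)+du_{n-1}(Ke)=0$. Hence on $|\zeta|<1$ the invariant function $u_+=iu_0+2i\sum_{n>0}u_n\zeta^n$ satisfies
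$$du_+(e+\zeta Ke)=i\,df(e)-i\zeta\,df(Ke)=d_1^cf(e+\zeta Ke),$$
that is, $\db_Zu_+=(d_1^cf)^{0,1}$. So $dd_1^cf(e+\zeta Ke,e'+\zeta Ke')$ vanishes for $|\zeta|<1$, and hence for all $\zeta$. This means that $dd_1^cf$ is hyperholomorphic.

If $f=0$ then $u_+$ is holomorphic and vanishes on $Z_0$. By Lemma \ref{formal} the set $|\zeta|<1$ has the same groups $\cH^*$ as $U_+$, so $u_+=0$ by Proposition \ref{vanish}. Thus $u_n=0$ for $n\ge0$. The other hemisphere deals with $n<0$, and the map is injective.

Given $f$, let $\beta=(d_1^cf)^{0,1}$, a $\db$-closed invariant form on $Z$. The forms $\beta-i\db_Zf$ and $\beta+i\db_Zf$ pull back to zero on $Z_0$ and $Z_\infty$ respectively. By Proposition \ref{vanish}, $\beta=\db_Zu_\pm$ on $U_\pm$, for invariant functions with $u_+=if$ on $Z_0$ and $u_-=-if$ on $Z_\infty$. Then $u=(u_+-u_-)/2i$ is holomorphic and invariant on $U_+\cap U_-$. Since $\beta$ vanishes along twistor lines, the $u_\pm$ are holomorphic in $\zeta$, and the mean value property gives $u_0=f$.

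Finally $\tau_\pi$ is antiholomorphic for $J$, and the average of $\overline{u\circ\tau_\pi}$ is $\bar f$. The last statement follows from injectivity.
\end{prf}

\section{Examples}
\subsection{The flat case}
On $\C^{2k}$ take $\omega_1=\frac i2\sum(dz_l\wedge d\bar z_l+dw_l\wedge d\bar w_l)$ and $\omega_2+i\omega_3=\sum dz_l\wedge dw_l$. Then
$$\omega(\zeta)=\sum_l(dz_l+i\zeta d\bar w_l)\wedge(dw_l-i\zeta d\bar z_l),$$
so the vectors $\partial/\partial\bar z_l+i\zeta\,\partial/\partial w_l$ have type $(0,1)$ for $I_\zeta$. Evaluating the curvature $\Theta$ of a hyperholomorphic connection on two of them, and taking the coefficient of $\zeta$, we find
\begin{equation}
\Theta(\partial/\partial w_2,\partial/\partial\bar z_1)=\Theta(\partial/\partial w_1,\partial/\partial\bar z_2).
\label{sym}
\end{equation}

Let $A$ be a compact complex torus with coordinates $z_1,z_2$, and let $M$ be $T^*A$ or $T^*A\times\C^2$. A matrix-valued holomorphic function $\psi(w)$ defines a holomorphic structure $\db+\psi\,d\bar z_1$ on a trivial bundle over $(M,I)$. Any compatible connection, unitary or not, is $d+\psi\,d\bar z_1+b$ with $b$ of type $(1,0)$. If $b_l=b(\partial/\partial w_l)$ then (\ref{sym}) reads
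$$\frac{\partial\psi}{\partial w_2}+[b_2,\psi]=\frac{\partial b_2}{\partial\bar z_1}-\frac{\partial b_1}{\partial\bar z_2}.$$
Integrating over $A$, we see that a hyperholomorphic connection can exist only if $\partial\psi/\partial w_2=0$ at every $w$ where $\psi(w)$ is a scalar. This fails in each of the following cases.
\begin{enumerate}
\item Take $M=T^*A$ with the action $w\mapsto e^{it}w$, for which $\rho=|w|^2/2$ is exhausting, and $\psi=w_2$. So Theorem \ref{line} does not extend to all holomorphic line bundles.
\item Take $M=T^*A\times\C^2$, with weights $1,1,2,-1$ on $w_1,w_2,z_3,w_3$, and $\psi=w_2w_3$. The line bundle is equivariant and there is a rotating moment map. So the condition that $\mu$ is exhausting cannot be omitted, even for a complete metric.
\item Take $M$ as in the first case and $\psi=\left(\begin{smallmatrix}0&w_2\\0&0\end{smallmatrix}\right)$. The action lifts, since conjugation by ${\rm diag}(e^{it},1)$ multiplies $\psi$ by $e^{it}$. The condition fails at $w=0$, so the theorem is false in rank two.
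\end{enumerate}
We do not determine which bundles of higher rank are hyperholomorphic. Note also that on $T^*A$ we have $N=A$, so the obstruction in the second part of Theorem \ref{line} does occur.

\subsection{Cotangent bundles}
Suppose that $\mu$ is exhausting and $\dim_{\C}N=k$. This is the case for a tube $\rho<c$ around the zero section in the cotangent bundle of any compact real analytic K\"ahler manifold, with the metric of Feix and Kaledin \cite{Feix1}, \cite{Kal}. The form $\omega_2+i\omega_3$ pairs the tangent and normal bundles of $N$, so all normal weights equal $1$. Therefore $\tau_{2\pi}=1$, and $N$ is a component of the fixed set of the antiholomorphic involution $\tau_\pi$ of $(M,J)$. In other words $(M,J)$ is a complexification of $N$.

In \cite{Feix2} a real analytic metric on a line bundle over $N$ is extended to a neighbourhood of $N$. We can now say when there is a global extension.

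\begin{prp}
Let $h$ be a metric on a holomorphic line bundle over $(M,I)$ whose Chern connection is hyperholomorphic. A real function $\phi$ on $N$ extends to an invariant real function $f$ such that $e^{-2f}h$ has the same property if and only if $\phi$ extends holomorphically to $(M,J)$. Such functions are dense in $C^\infty(N,\R)$.
\end{prp}
\begin{prf}
In Proposition \ref{all} we have $f=u$ on $N$, and a holomorphic extension $u$ of $\phi$ can be replaced by $(u+\overline{u\circ\tau_\pi})/2$. This gives the first statement. Real analytic functions are dense in $C^\infty(N,\R)$, and each extends holomorphically to some sublevel set $\rho<\epsilon$. There it is a locally uniform limit of holomorphic functions on $(M,J)$, which we modify in the same way.
\end{prf}

\subsection{Higgs bundle moduli spaces}
Let $M$ be the moduli space of stable Higgs bundles of rank two with fixed determinant of odd degree, on a compact Riemann surface of genus at least two \cite{Hit87}. Here $\rho$ is a multiple of the squared $L^2$ norm of the Higgs field and is proper, $N$ is the moduli space of stable bundles, and $(M,J)$ is a space of projectively flat connections.

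Proposition \ref{all} describes all the invariant hyperholomorphic metrics on the line bundle of \cite{Hit}. Each is obtained from Hitchin's by averaging a holomorphic function of the holonomy over the circle of connections attached to a Higgs bundle. The trace of the holonomy around a loop gives examples, on taking real and imaginary parts of its average. Exact hyperholomorphic $2$-forms on this space also appear in \cite{Hit26}, in the variation of the hyperk\"ahler metric.

\subsection{Isolated fixed points}
The cohomology of a smooth quiver variety is generated by the Chern classes of the tautological bundles \cite{MN}, so all its classes have hyperholomorphic representatives. The following reaches the same conclusion without a quotient construction.

\begin{prp}
If $\mu$ is exhausting and the zeros of $X$ are isolated, then every class in $H^*(M,\R)$ has a hyperholomorphic representative.
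\end{prp}
\begin{prf}
There is no odd cohomology, since $\rho$ is a Morse function with even indices. Repeat the proof of Proposition \ref{vanish} with $U=Z_0$, $W'=\emptyset$ and arbitrary $r$. As $N_j$ is a point, the relative cohomology of $W_{j-1}\subset W_j$ is the space $R$ in degree $\nu$, and by (\ref{residue}) this vanishes unless $\nu=r$. By induction $\cH^q(W_j)=0$ for $q\ne r$, and the maps $\cH^r(W_j)\to\cH^r(W_{j-1})$ are surjective. Lemma \ref{formal} gives $H_T^{r,q}(Z_0,\emptyset)=0$ for $q\ne r$.

Let $\alpha$ be a closed invariant real $2p$-form. For $r=0,\dots,p-1$ in turn, its component of type $(r,2p-r)$ is $\db$-closed, hence equal to $\db b$ with $b$ invariant, and is removed by subtracting $d(b+\bar b)$. What remains is real, and so of type $(p,p)$. Now apply Theorem \ref{main}.
\end{prf}

\section{The meromorphic connection}
Among all the bundles of Theorem \ref{line}, that of \cite{Hit} is distinguished by its meromorphic connection, which supplies the contact form in the hyperk\"ahler/quaternion K\"ahler correspondence. We show that such a connection determines both the curvature $F$ and a rotating symmetry. In this section $M$ is any connected hyperk\"ahler manifold, with no action assumed. Put
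$$\Omega=-\frac{\omega(\zeta)}{2\zeta}=-\frac1{2\zeta}(\omega_2+i\omega_3)+\omega_1+\frac\zeta2(\omega_2-i\omega_3).$$
For a circle action the ``if'' part below is Hitchin's, and the difference between his connection and the unitary one is computed in \cite{Hit} and \cite{BBHR}. The point is that the calculation can be reversed.

\begin{thm}\label{converse}
Let $L$ be a line bundle with a unitary hyperholomorphic connection $\nabla$ of curvature $-iF$. Then $L_Z$ has a meromorphic connection, with at most simple poles on $D$ and no others, whose curvature restricts to $-i\Omega$ on each fibre of $Z\setminus D$, if and only if $F=\omega_1+dd_1^c\mu$ for a rotating moment map $\mu$.

Such a line bundle exists if and only if $M$ has a rotating moment map and the class of $\omega_1/2\pi$ is integral.
\end{thm}
\begin{prf}
A connection on $L_Z$ over $Z\setminus D$ which is compatible with the holomorphic structure has the form $\nabla-i\psi$, with $\psi$ of type $(1,0)$. It is holomorphic when $F+d\psi$ has type $(2,0)$. Its poles are then at most simple when $\zeta\psi$ and $\zeta^{-1}\psi$ are locally bounded near $Z_0$ and $Z_\infty$ respectively.

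Write $\psi=\theta-i\mu\,d\zeta/\zeta$, where $\theta$ is a $1$-form and $\mu$ a complex function on $M$, both depending on $\zeta$. Contracting $F+d\psi$ with $\partial/\partial\bar\zeta$ shows that the dependence must be holomorphic. The condition on the poles then says that $\mu$ is independent of $\zeta$ and that $\theta=\zeta^{-1}\theta_{-1}+\theta_0+\zeta\theta_1$. By (\ref{vectors}), $\psi$ has type $(1,0)$ if and only if
$$\theta_{-1}(e)=0,\quad\theta_{-1}(Ke)=-\theta_0(e),\quad\theta_1(e)=-\theta_0(Ke),\quad\theta_1(Ke)=0.$$
So $\theta_0$ determines $\theta$. Since $i_\xi\Omega$ has type $(1,0)$ for every complex vector field $\xi$ on $M$, we have $\theta=i_\xi\Omega$, where $i_\xi\omega_1=\theta_0$. Now
$$F+d\psi=F+\cL_\xi\Omega+\frac{d\zeta}\zeta\wedge\left(\zeta\theta_1-\zeta^{-1}\theta_{-1}+i\,d\mu\right).$$
The remaining conditions are that $F+\cL_\xi\Omega=\Omega$, and that the $1$-form in brackets annihilates $e+\zeta Ke$. Its value on this vector is
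$$\theta_0(e)+i\,d\mu(e)-\zeta\left(\theta_0(Ke)-i\,d\mu(Ke)\right),$$
which vanishes identically exactly when $\theta_0=-d_1^c\mu$, that is, when $\xi=-\grad\mu$. In that case $i_\xi\omega_l=-d_l^c\mu$ for $l=1,2,3$, and $F+\cL_\xi\Omega=\Omega$ becomes
$$F=\omega_1+dd_1^c\mu,\qquad\omega_2=-dd_2^c\mu,\qquad\omega_3=-dd_3^c\mu.$$
Thus connections of the required kind correspond exactly to complex solutions $\mu$ of these equations. The real part of a solution is a solution, and by (\ref{pot}) it is a rotating moment map. This proves the first statement, and the necessity in the second.

Conversely, let $\mu$ be a rotating moment map and $\xi=-\grad\mu$. Then $F=\omega_1+dd_1^c\mu$ equals $\Omega-d_M(i_\xi\Omega)$, so it has no $(0,2)$-part for any $I_\zeta$ and is hyperholomorphic, as Haydys showed. If $\omega_1/2\pi$ is integral then $-iF$ is the curvature of a unitary connection on a line bundle, to which the first statement applies.
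\end{prf}

\end{document}
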